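# Work-Efficient Parallel Suffix Trees over Integer Alphabets

Claude

*Autonomous unpublished manuscript*

## Abstract

Can the suffix tree of a string over a large alphabet be built in parallel with no more work than a sequential algorithm spends? For binary strings, linear work and logarithmic depth have been known since 1996. For integer alphabets, earlier algorithms need superlinear work or polynomial depth. We give a Las Vegas CRCW PRAM algorithm for any polynomial-size integer alphabet that uses $O(n)$ work, $O(n)$ space and $O(\log n)$ depth with high probability. The children of each node are accessed by hashing. The same bounds follow for the LZ77 factorization, matching statistics and longest common substring.

## 1 Introduction

The suffix tree of a string is the compacted trie of its suffixes. It underlies many algorithms for indexing, comparing and compressing text. When the letters are words, tokens or identifiers, the alphabet can be as large as the string itself.

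Sequentially, large alphabets cost nothing asymptotically [7, 16]. In parallel, they have been an obstacle. The standard constructions carry an ordering of some suffixes over to the suffixes one position earlier, by a *stable* sort on the preceding letter. Stable sorting in linear work and polylogarithmic depth is known only for keys in a polylogarithmic range (see [19]). Allowing an arbitrary order on the letters does not help, because the sort must still be stable. We show that the suffix tree can be built without solving this sorting problem.

**Model:** The input is a string $T$ of $n$ integers of magnitude $n^{O(1)}$. Its last letter, the *terminator*, occurs nowhere else. The output is the suffix tree of $T$ with parent pointers, child lists, string depths and suffix links. A hash table returns the child of a node for a given letter in constant time.

Child lists need not be alphabetical. Requiring this would include the open problem of sorting polynomially bounded integers, since the children of the root are the distinct letters of $T$.

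**Contributions:** To our knowledge, this is the first construction for integer alphabets with linear work and subpolynomial depth. Its parts are as follows.

— *Short strings.* We build the suffix tree of a collection of short strings in linear work. One process slides a window over each string, and the processes coordinate through a shared dictionary (Section 4).

— *Work-efficient construction.* We recode $T$ as a string of length $O(n)$ over a tiny alphabet, preserving exactly its long aperiodic repeats. Together with the first part, this gives $O(n)$ work and $O(\log n)$ depth, matching the bounds of [8] for binary strings (Section 5).

— *Applications.* We obtain the same bounds for LZ77 and related problems. For LZ77 over integer alphabets, the previous linear-work algorithm has depth $O(n^\epsilon)$ [21] (Section 6).

## 2 Related Work

Weiner [23], McCreight [16] and Ukkonen [22] gave linear-time sequential constructions for fixed alphabets. Farach [7] gave a deterministic one for integer alphabets. The main PRAM bounds are as follows.

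| Algorithm | Alphabet | Work | Depth |
|---|---|---|---|
| Apostolico et al. [1] | integer | $O(n\log n)$ | $O(\log n)$ |
| Hariharan [10] | size $\sigma$ | $O(n\log\sigma)$ | $O(\log^4 n)$ |
| Sahinalp and Vishkin [18] | constant | $O(n)$ | $O(\log^2 n)$ |
| Farach and Muthukrishnan [8] | constant | $O(n)$ | $O(\log n)$ |
| Kärkkäinen and Sanders [12], with Shun and Blelloch [20] | integer | $O(n)$ | $O(n^\epsilon)$ |
| This paper | integer | $O(n)$ | $O(\log n)$ |

For integer alphabets, the methods of [12, 18] reach polylogarithmic depth with slightly superlinear work, for example $O(n\log\log n)$ using the integer sort of [3]. Recent results in the MPC model [24] count communication rounds and use sorting as a primitive, so they address a different cost.

We borrow several ideas. The window of Section 4 is Ukkonen's active point [22], and Hariharan [10] earlier ran a sequential construction concurrently on pieces of the text. Our recoding combines Shannon's coding by context with the left- and right-resolving labelings of symbolic dynamics, where periodic points are the familiar obstacle to an embedding [15]. Periodic suffixes are ordered by the lengths of their periodic prefixes, as in [14]. Our final check follows the approach of [4, 8].

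## 3 Preliminaries and Notation

We measure work and depth on an arbitrary-winner CRCW PRAM with $\Theta(\log n)$-bit words. "Whp" means with probability $1-n^{-c}$ for any desired constant $c$. Logarithms are binary, and $n$ is sufficiently large. Strings are indexed from $0$, the substring $X[i..j)$ excludes position $j$, and $\varepsilon$ is the empty string. We write $\mathrm{lcp}(i,j)$ for the length of the longest common prefix of suffixes $i$ and $j$ of $T$.

A *trie order* of a set of strings is an ordering in which, for every $X$, the strings beginning with $X$ are consecutive. A *listing* is a trie order together with the lcp of every two neighbors. The lcp of any two strings is then the minimum of the recorded values between them.

A listing and a compacted trie can be converted into each other in linear work and $O(\log n)$ depth. One direction uses nearest smaller values, and the other uses an Euler tour and lowest common ancestors [2, 11]. The same cost supports constant-time lcp queries. In particular, we can restrict a listing to any subset of its strings.

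We use three published results. All are Las Vegas algorithms in linear space, and their bounds hold whp.

**Theorem 1 (Dictionary [9]).** *A dictionary with $O(1)$-word keys and constant-time lookups can process a batch of $k=n^{\Omega(1)}$ insertions and lookups in $O(k)$ work and $O(\log^* n)$ depth.*

**Theorem 2 (Unstable integer sort [17]).** *One can sort $O(n)$ records with keys in $[0,n\log^{O(1)}n]$ in $O(n)$ work and $O(\log n)$ depth.*

**Theorem 3 (Binary strings [8]).** *The suffix tree of a binary string of length $n$ can be built in $O(n)$ work and $O(\log n)$ depth.*

We access the dictionary through batches of calls `Claim(X, v)`. If the key $X$ is absent, an arbitrary one of the values offered for it in the batch is stored permanently. Every call returns the stored value. By claiming record indices and then applying Theorem 2, we can *group* $O(n)$ records by arbitrary $O(1)$-word keys in $O(n)$ work and $O(\log n)$ depth.

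**Fingerprints:** A substring used as a key is represented by its length and its Karp–Rabin fingerprint [13]. This takes constant time after $O(n)$ work and $O(\log n)$ depth of preprocessing. Whp, distinct substrings have distinct representations. We assume this until Section 5.5, which removes all possibility of error.

## 4 Simple Construction for Short Strings

Let $S_0,\dots,S_{k-1}$ be strings of length $m=O(\log n)$, with $km=\Theta(n)$. Each ends in its own unique terminator. This section proves the following.

**Theorem 4.** *Whp, a listing of all $km$ suffixes can be computed in $O(n)$ work and space and $O(m\log^* n+\log n)$ depth.*

Call a string *branching* if it occurs followed by at least two different letters. We first find the branching strings, which are the internal nodes of the trie, and only afterwards connect them. Thus no tree is ever modified concurrently.

### 4.1 Finding the Nodes

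A *position* is a pair $s=(b,j)$, where $b$ names a string and $j$ is the *offset*. We write $s+1=(b,j+1)$, and we identify an occurrence of a string with its starting position.

Process $b$ maintains a *window* $W=S_b[j..e)$, initially with $j=e=0$. When $W$ is nonempty, the process also holds a *witness* $w$, which is another occurrence of $W$. In each round it tries to extend the window. If it finds no witness for the extension, it records the window length as $h(b,j)$ and drops the first letter. It stops when $j=m$.

**Algorithm 1: One round, for all processes $b$ in parallel.**

```
 1  if e < j: e ← j                                ▷ idle
 2  else
 3     s ← (b,j);  W ← S_b[j..e);  c ← S_b[e]
 4     if W ≠ ε and the letter c' following W at w equals c:
           e ← e+1                                 ▷ extend
 5     else
 6        if W ≠ ε: Claim(Wc', w)                  ▷ first batch
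 7        q ← Claim(Wc, s)                         ▷ second batch
 8        if q ≠ s: w ← q;  e ← e+1                ▷ extend
 9        else h(s) ← |W|;  j ← j+1;  w ← w+1      ▷ shift
    ▷ after every process has finished lines 1–9:
10  if j < e, w = (b',j), and process b' has the same (j,e):
        w ← the witness of process b'
```

Every round increases $j+e$ by one. Hence, numbering rounds from $0$, a process that starts a round with window $W$ at offset $j$ is in round $2j+|W|$. In particular, processes meet any fixed window string in order of offset.

An occurrence $s$ of a nonempty string $X$ *owns* $X$ once $h(s)$ has been assigned and $h(s)<|X|$. It then also owns every longer string occurring at $s$. An occurrence of $X$ is *valid at offset $j$* if its offset is less than $j$, or if its offset is $j$ and it owns $X$.

**Lemma 5.** *At the start of every round, each process with a nonempty window has a witness that is valid at the offset of the process.*

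*Proof.* We use induction on the rounds. A value stored in line 6 is a valid occurrence of $Wc'$, because it was valid for $W$. A value stored in line 7 becomes an owner of $Wc$ in line 9. Later calls with the same key come from larger offsets, at which the stored value remains valid. So an extension in line 8 leaves a valid witness. So does an extension in line 4.

Now consider a shift from $(j,e)$ to $(j+1,e)$ that leaves a nonempty window. If the old witness $w$ had offset less than $j$, then $w+1$ is valid. Otherwise $w=(b',j)$ owned $W$, so process $b'$ began the round at offset at least $j+1$. There are two cases.

**Case I: Process $b'$ ends the round beyond offset $j+1$.** It assigned $h(w+1)$ by round $j+e$. Thus $h(w+1)\le (j+e)-2(j+1)<e-j-1$, and $w+1$ owns the new window.

**Case II: Process $b'$ stays at offset $j+1$.** Its state is now $(j+1,e)$, so it has the same nonempty window string. It therefore extended in this round, and its witness is valid. Line 10 copies that witness.

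Finally, line 10 never changes a valid witness, because a position whose process is still at that offset owns nothing. ∎

A valid witness differs from the position of the process, so no window contains a terminator. Consequently all processes stop after $2m-1$ rounds, and every $h(s)$ is assigned.

**Lemma 6.** *Every nonempty substring $X$ has exactly one owner, and this owner has minimum offset among the occurrences of $X$.*

*Proof.* Among the occurrences of minimum offset, choose $s$ with the least $h(s)$. Suppose $h(s)\ge|X|$. When $h(s)$ was assigned, the window began with $X$, so the witness was an occurrence of $X$. By Lemma 5 and minimality, the witness had the same offset as $s$ and owned the window. Its $h$-value is therefore smaller than $h(s)$, a contradiction. Hence $s$ owns $X$.

We prove uniqueness by induction on the length of $X=Wc$. An owner of $X$ either owns $W$, or has $h$-value $|W|$ and received its own position from `Claim` on $X$. At most one position is of the second kind, which settles the case $W=\varepsilon$.

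Otherwise let $o$ be the unique owner of $W$. It remains to show that if $W$ is followed by $c$ at $o$, then there is no owner $s$ of the second kind. Suppose there is one. Its process failed the test in line 4 with window $W$. Consider the first round in which any process does so, and let $j_0$ be the common offset of all such processes in that round.

We claim that $W$ is followed by $c$ at each of their witnesses. A witness of offset $j_0$ owns $W$, so it equals $o$. Suppose that a witness of smaller offset has next letter $c'\ne c$. By the first paragraph, $Wc'$ has an owner of offset less than $j_0$. This owner is not $o$, so its $h$-value is $|W|$. Its process therefore failed line 4 with window $W$ in an earlier round, which is impossible.

Thus line 6 stores a value for $X$ in this first round, before any call on $X$ in line 7. The stored value has offset less than $j_0$ or owns $W$. The position $s$ has neither property, so it is not the stored value, a contradiction. ∎

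Let $\mathrm{head}(s)$ be the first $h(s)$ letters at $s$. A nonempty head is branching, since line 4 failed on it. Conversely, let $W\ne\varepsilon$ be followed by two letters $c$ and $c'$. The owners of $Wc$ and $Wc'$ differ, so one of them does not own $W$, and its head is $W$. Therefore the heads, together with $\varepsilon$, form exactly the set $\mathcal N$ of internal nodes.

### 4.2 Connecting the Nodes

*Proof of Theorem 4.* Run Algorithm 1 and put $\mathcal N$ in a new dictionary. The parent of a node or leaf is its longest proper prefix in $\mathcal N$.

Fix $b$ and a nondecreasing function $u$ with $j\le u(j)<m$. Let $r(j)$ be the largest $r\in[j,u(j)]$ with $S_b[j..r)\in\mathcal N$. A suffix of a branching string is branching, so $r(j)\le r(j+1)$. Process $b$ can thus compute all $r(j)$ from right to left, searching downward from $\min\{r(j+1),u(j)\}$. The search pointer never moves right, so this takes $O(m)$ lookups.

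Taking $u(j)=m-1$ gives the parents of the leaves. Taking $u(j)=\max\{j,\ j+h(b,j)-1\}$ gives the parents of the nonempty heads. The latter function is nondecreasing because $j+h(b,j)$ is the value of $e$ when the process leaves offset $j$.

Group the nodes by parent and convert the trie to a listing. In all, we use $O(m)$ dictionary batches, each padded to size $k$, and a further $O(n)$ work and $O(\log n)$ depth. ∎

## 5 Work-Efficient Parallel Algorithm

Theorem 4 resolves only short repeats. This section handles the long ones and proves our main result.

**Theorem 7.** *There is a Las Vegas algorithm that builds the suffix tree of a string of $n$ polynomially bounded integers. Whp, it uses*

1. *$O(n)$ words of memory,*
2. *$O(n)$ work, and*
3. *$O(\log n)$ depth.*

Fix a sufficiently large constant $\gamma$, and set
$$\beta=\log^* n,\qquad P=\lceil \gamma\log n/\beta\rceil,\qquad L=3P,\qquad M=4P.$$
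Most of the section establishes the following reduction.

**Lemma 8 (Alphabet reduction).** *In $O(n)$ work and space and $O(\log n)$ depth, we can construct a string $Z$ of length $\Theta(n)$ over $2^\beta+2$ letters. Whp, any listing of the suffixes of $Z$ can be converted into a listing of the suffixes of $T$ within the same bounds.*

**Overview:** A uniformly chosen substring of $T$ of a fixed length has entropy at most $\log n$. Given $L$ adjacent letters, a further letter therefore costs only $O(\beta)$ bits on average. We encode each letter in this way from both sides, and we add a few random bits per position to identify the context itself. These bits identify every long substring that is not highly periodic. We order the periodic ones directly.

From now on we read $T$ cyclically. This changes no lcp value, because the terminator is unique. Let $\mathrm{occ}(X)$ count the occurrences of $X$ at positions $0,\dots,n-1$.

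### 5.1 Periodic Substrings

Call a string *periodic* if it has a period at most $P$, and *aperiodic* otherwise. A string containing an aperiodic substring is aperiodic.

**Lemma 9.** *A periodic string has the same smallest period as each of its substrings of length at least $2P$. If two periodic substrings of $T$ overlap in at least $2P$ positions, their union is periodic.*

*Proof.* Let $p$ be the smallest period of the string and $p'\le p$ that of the substring. By the Fine–Wilf theorem, $p'$ divides $p$. The substring contains a full period of the string, so the string also has period $p'$. For the second claim, both substrings have the smallest period of their overlap, and this period extends to the union. ∎

We compute, for every substring of length $L$ or $M$, whether it is periodic and, if so, its smallest period. For each multiple $a$ of $P$, one processor finds the smallest period of $T[a..a+2P)$ sequentially in $O(P)$ time. If this period is at most $P$, the processor checks how far it extends, up to $M$ positions in each direction. By Lemma 9, this decides the substrings starting in $(a-P,a]$. The total cost is $O(n)$ work and $O(P)$ depth.

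### 5.2 Recoding the String

Call $G_i=T[i..i+L)$ a *gram* and $E_i=T[i..i+L+1)$ an *arc* from $G_i$ to $G_{i+1}$. We give each distinct arc $E$ four numbers.

- **$\mathrm{out}(E)$.** Suppose $E$ leaves $G$, and let $t=\lfloor\log(\mathrm{occ}(G)/\mathrm{occ}(E))\rfloor$. The counts of the arcs leaving $G$ sum to $\mathrm{occ}(G)$, so fewer than $2^{t+1}$ of them have this value of $t$. Give them distinct numbers in $[2^{t+1},2^{t+2})$. Arcs leaving the same gram thus receive distinct numbers.
- **$\mathrm{in}(E)$.** This is defined symmetrically, among the arcs entering the same gram.
- **$\mathrm{rand}(E)$.** This is a uniform $\beta$-bit number, independent for distinct arcs.
- **$\mathrm{tag}(E)$.** If exactly one of the two grams of $E$ is periodic, this is an identifier in $[1,n]$ unique to $E$. Otherwise it is $0$.

A constant number of grouping operations computes all these numbers. Let $Y[i]$ be the quadruple of $E_i$. Its *codeword* consists of the four numbers in base $2^\beta$, each followed by a separator. This code is prefix-free. The string $Z$ consists of the codewords of $Y[0],\dots,Y[2n-1]$ and a terminator.

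**Lemma 10.** *$|Z|=O(n)$.*

*Proof.* A number $x$ takes $O(1+\log(x+1)/\beta)$ letters. So it suffices to show that the numbers in $Y[0..n)$ have $O(\beta n)$ bits in total.

Let $I$ be uniform in $[0,n)$, and put $X_t=T[I+t]$. This sequence is stationary, so the conditional entropies $H(X_t\mid X_0,\dots,X_{t-1})$ do not increase with $t$. Their sum over $0\le t\le L$ is $H(X_0,\dots,X_L)\le\log n$. Hence
$$\sum_{i<n}\log\frac{\mathrm{occ}(G_i)}{\mathrm{occ}(E_i)}
=n\,H(X_L\mid X_0,\dots,X_{L-1})\le\frac{n\log n}{L+1}=O(\beta n).$$
This bounds the out-numbers. Replacing $G_i$ by $G_{i+1}$ leaves the cyclic sum unchanged, which bounds the in-numbers. The random numbers have $\beta n$ bits.

For the tags, suppose $G_i$ is periodic and $G_{i+1}$ is not. Then none of $G_{i+1},\dots,G_{i+P}$ is periodic. Otherwise its union with $G_i$ would be periodic by Lemma 9, and this union contains $G_{i+1}$. So there are at most $n/P$ changes from periodic to aperiodic around the cycle, and equally many changes back. The nonzero tags take $O((n/P)\log n)=O(\beta n)$ bits. ∎

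Using prefix sums, we can therefore write out $Z$ in $O(n)$ work and $O(\log n)$ depth.

Equality of $T[i..i+\ell+L)$ and $T[j..j+\ell+L)$ clearly implies $Y[i..i+\ell)=Y[j..j+\ell)$. The next lemma gives two converses.

**Lemma 11.** *Whp, the following holds for all $i$, $j$ and $\ell$ with $Y[i..i+\ell)=Y[j..j+\ell)$. The strings $T[i..i+\ell+L)$ and $T[j..j+\ell+L)$ are equal if either*

*(a) $G_{i+t}=G_{j+t}$ for some $0\le t\le\ell$, or*

*(b) $\ell\ge P$ and $T[i..i+\ell+L)$ is aperiodic.*

*Proof.* A gram and an out-number determine the next arc. A gram and an in-number determine the previous arc. Propagating in both directions proves (a).

Call a pair $(i,j)$ *risky* if $E_i,\dots,E_{i+P-1}$ are distinct and $E_{i+t}\ne E_{j+t}$ for all $0\le t<P$. For a risky pair, consider the $P$ equations
$$\mathrm{rand}(E_{i+t})=\mathrm{rand}(E_{j+t}),\qquad 0\le t<P.$$
They define a loopless multigraph whose $V\ge P$ vertices are the distinct arcs involved. It has no isolated vertex, so it has at most $V/2$ components. All the equations therefore hold with probability at most $2^{-\beta V/2}\le n^{-\gamma/2}$. There are at most $n^2$ pairs modulo $n$, so whp no risky pair satisfies its equations. Assume this event.

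Now suppose (b) holds. The grams $G_i,\dots,G_{i+\ell}$ are not all periodic, since their union is aperiodic.

**Case I: Some of these grams are periodic.** Then some $E_{i+t}$ with $t<\ell$ has a nonzero tag. Equality of tags gives $E_{i+t}=E_{j+t}$, and (a) applies.

**Case II: None of them is periodic.** Then $E_i,\dots,E_{i+P-1}$ are distinct, because a repetition at distance less than $P$ would make a gram periodic. The pair $(i,j)$ satisfies the equations, so it is not risky. Hence $E_{i+t}=E_{j+t}$ for some $t<P$, and (a) applies again. ∎

### 5.3 Assembling the Order

Define the *front* of position $i$ as $F_i=T[i..i+M)$. Let $g(i)$ be the least $g\ge0$ for which $F_{i+g}$ is aperiodic. A front containing the terminator is aperiodic, so $g(i)$ exists, and one scan computes all these values.

The *stem* of $i$ is $T[i..i+g(i)+M)$. By Lemma 9, it is the shortest aperiodic string of length at least $M$ that starts at $i$. Thus the positions with a given stem are exactly the occurrences of that stem. Stems have length at most $n$.

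We combine two orders of the positions $0,\dots,n-1$.

**Order $A$:** Apply Theorem 4 to the strings $T[bM..bM+2M)$ for $0\le b<\lceil n/M\rceil$, each with a new terminator. The depth is $O(M\log^*n+\log n)=O(\log n)$. Represent position $i=bM+j$, where $0\le j<M$, by suffix $(b,j)$, and restrict the listing to these suffixes.

In the resulting order, the occurrences of each string of length at most $M$ are consecutive. We can also find $\mathrm{lcp}(i,j)$ in constant time whenever $F_i\ne F_j$. Let $\rho(i)$ be the index in $A$ of the first position with front $F_i$.

**Order $B$:** Restrict the listing of $Z$ to the suffixes that start at its first $n$ codewords. Let $X$ be aperiodic, with $M\le|X|\le n$, and suppose it occurs at $i$. By Lemma 11(b) and prefix-freeness, $X$ occurs at $j$ exactly when the suffix for $j$ begins with the codewords of $Y[i..i+|X|-L)$. So the occurrences of $X$ are consecutive in $B$.

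In particular, the positions with a given stem form a contiguous *block* of $B$. By Lemma 11(a), the lcp of two positions in one block is $L$ plus the number of whole codewords in the common prefix of their suffixes in $Z$. A prefix-sum table gives this number in constant time.

**Example:** Consider suffixes beginning with $a^Mx$, $a^My$ and $a^{M+2}x$, for distinct letters $a,x,y$. They have one front and three stems. Order $B$ arranges each of the three blocks correctly inside, but it may interleave them with blocks from runs of another letter. Bringing the three together, with shorter stems first, repairs the order.

**Algorithm 2: Assemble.**

▷ **Step 1:** Cut $B$ into blocks by comparing the fingerprints of neighboring stems.

▷ **Step 2:** Give each block a key, using any position $i$ in it. If $g(i)=0$, the key is $\rho(i)P$. Otherwise let $p$ be the smallest period of $F_i$, and write $g(i)-1=qp+r$ with $0\le r<p$. The key is then $(\rho(i)+q)P+r$.

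▷ **Step 3:** Sort the blocks by key and concatenate them, keeping the order inside each block.

**Lemma 12.** *Algorithm 2 produces a trie order of the suffixes of $T$. This order and its lcp values take $O(n)$ work and $O(\log n)$ depth to compute.*

*Proof.* In Step 2, the front $F_i$ occurs at $i,i+p,\dots,i+qp$, so $q<\mathrm{occ}(F_i)$. The next front in $A$ begins at index $\rho(i)+\mathrm{occ}(F_i)$. The keys therefore order the blocks first by front, as in $A$, and then by increasing $g$. They lie in $[0,nP)$, so Theorem 2 applies. Stability is not needed, since each block is sorted as a single record.

Let $X$ be a substring of $T$ of length at most $n$. We show that its occurrences are consecutive in the output.

- If $|X|\le M$, they are the positions of some consecutive fronts in $A$.
- If $|X|>M$ and $X$ is aperiodic, they all have the same stem. They are consecutive inside its block.
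- If $|X|>M$ and $X$ is periodic, Lemma 9 shows that $X$ is determined by its length and its first $M$ letters. Its occurrences are exactly the positions with front $X[0..M)$ and $g(i)+M-1\ge|X|$. These form a final segment of the positions with that front.

It remains to compute the lcp of neighbors $i$ and $j$. If their fronts differ, we use $A$. If their stems agree, we use $B$. Otherwise they share a periodic front and have different stems. Then either one leaves the common period before the other, or both leave it at the same point with different letters. In both cases, $\mathrm{lcp}(i,j)=M-1+\min\{g(i),g(j)\}$. ∎

Lemmas 10–12 prove Lemma 8.

### 5.4 Solving the Small-Alphabet Instance

Writing $Z$ in binary would cost a factor $\beta$ in work. We avoid this by first shortening it.

**Lemma 13.** *Whp, a listing of the suffixes of $Z$ can be computed in $O(n)$ work and space and $O(\log n)$ depth.*

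*Proof.* We first record a slightly inefficient algorithm for any string of $N$ polynomially bounded integers. Apply Lemma 8, write the reduced string in a fixed-length binary code, and apply Theorem 3. Keeping the suffixes that start at letter boundaries gives a listing of the reduced string, and hence of the original. This takes $O(N\log^*N)$ work and space and $O(\log N)$ depth.

Next, recall one level of the skew algorithm [12]. It replaces a string of length $N$ by a string of $2N/3+O(1)$ triples of letters. It recovers the suffix array and lcp array of the original from those of the shorter string. The recovery uses a constant number of prefix sums, one stable sort by single letters, one merge with constant-time comparisons, and $O(N)$ range-minimum queries.

Apply $\lceil\log_{3/2}\beta\rceil$ levels to $Z$, encoding each triple directly as a number. The final string has length $\Theta(n/\beta)$. All letters have $\beta^{O(1)}$ bits, so all alphabets have size $\sigma=O(\sqrt{\log n})$.

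On the final string, the algorithm of the first paragraph takes $O(n)$ work and space and $O(\log n)$ depth. Sort the edges of its suffix tree by the pair (parent, first letter), using Theorem 2. An Euler tour then gives its lexicographic suffix array and its lcp array.

Finally, we undo the levels. With linear work, prefix sums take $O(\log n/\log\log n)$ depth [5], while merging and range-minimum preprocessing take $O(\log\log n)$ depth [2, 11]. For the stable sort, cut the input into pieces of $\sigma$ records and count the keys in each piece sequentially. Take one prefix sum over the counts, ordered by key and then by piece, and distribute each piece sequentially.

Each level thus takes work linear in its length and $O(\sigma+\log n/\log\log n)$ depth. The lengths decrease geometrically and there are $O(\log\beta)$ levels, which gives the bounds. ∎

### 5.5 Checking the Output

Suppose we are given a permutation of the positions and a nonnegative claimed lcp value for each pair of neighbors. For $i\ne j$, let $\delta(i,j)$ be the minimum claimed value between them. Build the tree as though the input were a listing. Its node labels increase strictly away from the root, and $\delta(i,j)$ labels the lowest common ancestor of leaves $i$ and $j$.

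We test two conditions.

1. For all neighbors $i,j$, we have $\max\{i,j\}+\delta(i,j)<n$. If $\delta(i,j)>0$, then also $T[i]=T[j]$ and $\delta(i+1,j+1)\ge\delta(i,j)-1$.
2. At every internal node, with label $d$, choose one leaf $i$ below each child. The letters $T[i+d]$ are distinct.

The tests use range minima and grouping on exact keys, with no fingerprints. They take $O(n)$ work and $O(\log n)$ depth whp.

**Lemma 14.** *The tests succeed if and only if the input is a listing of the suffixes of $T$.*

*Proof.* A listing has $\delta=\mathrm{lcp}$ and passes both tests.

Conversely, suppose the tests succeed. We show by induction on $k$ that $\delta(i,j)\ge k$ implies $\mathrm{lcp}(i,j)\ge k$. The case $k=0$ is trivial. For neighbors, the claim follows from Test 1 and the induction hypothesis for $(i+1,j+1)$. For other pairs, it follows by chaining the neighbors between them. Thus $\mathrm{lcp}\ge\delta$.

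It follows that all leaves below one child of a node labeled $d$ share their first $d+1$ letters. By Test 2, leaves below different children disagree at index $d$. So $\mathrm{lcp}=\delta$ for all pairs, and suffixes with a common prefix are consecutive. ∎

*Proof of Theorem 7.* Compute a candidate listing by Lemmas 8 and 13. Check that its order is a permutation, and run the tests. Restart with fresh randomness if a check fails or the attempt exceeds its resource bounds. The first attempt succeeds whp, and any accepted output is correct.

Convert the listing into a tree and insert its edges into a dictionary. A non-root node that is the lowest common ancestor of leaves $i\ne j$ has its suffix link at the lowest common ancestor of leaves $i+1$ and $j+1$. All these steps meet the stated bounds. ∎

## 6 Applications

Many uses of the suffix array need only that it is a trie order. The outputs in the next corollary do not depend on any ordering of the letters.

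**Corollary 15.** *Over a polynomial-size integer alphabet, there are Las Vegas algorithms using $O(n)$ work and space and $O(\log n)$ depth whp for*

1. *the longest-previous-factor array and the LZ77 factorization of a string of length $n$, and*
2. *the matching statistics and a longest common substring of two strings of total length $n$.*

*Proof.* For (1), we follow [6, 21]. Let $\mathrm{LPF}[i]=\max_{j<i}\mathrm{lcp}(i,j)$, with $\mathrm{LPF}[0]=0$. In a trie order, the lcp with $i$ does not increase as one moves away from $i$. The maximum is therefore attained at the nearest smaller position on one of the two sides, and these positions are found by [2]. The LZ77 phrase boundaries form the path from $0$ to the root $n$ in the tree with edges $i\to i+\max\{1,\mathrm{LPF}[i]\}$. An Euler tour identifies this path.

For (2), join the strings with a unique separator and compute a listing. For each suffix of the first string, two scans find the nearest suffix of the second string on each side. The larger lcp is its matching statistic. The largest matching statistic gives a longest common substring. ∎

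When the lexicographic suffix array is required, it suffices to sort the $O(n)$ tree edges once by (parent, first letter) and take an Euler tour. For alphabets of polylogarithmic size, Theorem 2 does this within the bounds of Theorem 7.

## 7 Conclusion

Suffix trees over integer alphabets can be built in linear work, linear space and logarithmic depth. Short repeats are found by synchronized sliding windows, and long repeats survive a recoding into a tiny alphabet. Neither step needs a stable sort on large keys.

Two questions remain. (1) Can the same bounds be achieved deterministically? We use randomness in the dictionary, the fingerprints, the arc labels and the cited subroutines. (2) Can linear work and polylogarithmic depth be achieved without concurrent writes?

## References

[1] A. Apostolico, C. Iliopoulos, G. M. Landau, B. Schieber, U. Vishkin. Parallel construction of a suffix tree with applications. *Algorithmica* 3, 1988.

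[2] O. Berkman, B. Schieber, U. Vishkin. Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values. *J. Algorithms* 14, 1993.

[3] P. C. P. Bhatt, K. Diks, T. Hagerup, V. C. Prasad, T. Radzik, S. Saxena. Improved deterministic parallel integer sorting. *Inf. Comput.* 94, 1991.

[4] S. Burkhardt, J. Kärkkäinen. Fast lightweight suffix array construction and checking. *CPM*, 2003.

[5] R. Cole, U. Vishkin. Faster optimal parallel prefix sums and list ranking. *Inf. Comput.* 81, 1989.

[6] M. Crochemore, L. Ilie. Computing longest previous factor in linear time and applications. *Inf. Process. Lett.* 106, 2008.

[7] M. Farach. Optimal suffix tree construction with large alphabets. *FOCS*, 1997.

[8] M. Farach, S. Muthukrishnan. Optimal logarithmic time randomized suffix tree construction. *ICALP*, 1996.

[9] J. Gil, Y. Matias, U. Vishkin. Towards a theory of nearly constant time parallel algorithms. *FOCS*, 1991.

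[10] R. Hariharan. Optimal parallel suffix tree construction. *J. Comput. Syst. Sci.* 55, 1997.

[11] J. JáJá. *An Introduction to Parallel Algorithms*. Addison-Wesley, 1992.

[12] J. Kärkkäinen, P. Sanders. Simple linear work suffix array construction. *ICALP*, 2003.

[13] R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31, 1987.

[14] D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.

[15] D. Lind, B. Marcus. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press, 1995.

[16] E. M. McCreight. A space-economical suffix tree construction algorithm. *J. ACM* 23, 1976.

[17] S. Rajasekaran, J. H. Reif. Optimal and sublogarithmic time randomized parallel sorting algorithms. *SIAM J. Comput.* 18, 1989.

[18] S. C. Sahinalp, U. Vishkin. Symmetry breaking for suffix tree construction. *STOC*, 1994.

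[19] J. Shun. Improved parallel construction of wavelet trees and rank/select structures. arXiv:1610.03524.

[20] J. Shun, G. E. Blelloch. A simple parallel Cartesian tree algorithm and its application to parallel suffix tree construction. *ACM Trans. Parallel Comput.* 1, 2014.

[21] J. Shun, F. Zhao. Practical parallel Lempel-Ziv factorization. *DCC*, 2013.

[22] E. Ukkonen. On-line construction of suffix trees. *Algorithmica* 14, 1995.

[23] P. Weiner. Linear pattern matching algorithms. *Symposium on Switching and Automata Theory*, 1973.

[24] Stringology in MPC: Suffix array and applications in $O(1)$ rounds. arXiv:2612.36423, 2026.
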